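\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\GH}{\xrightarrow{GH}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Finite generation by descent]{A short proof of finite generation for manifolds with nonnegative Ricci curvature and almost $k$-polar universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Huang proved that a complete open manifold with nonnegative Ricci curvature has finitely generated fundamental group if its universal cover is almost $k$-polar at infinity. We give a short proof that needs neither the transformation theorem nor almost splitting maps. A lemma on commuting Euclidean motions shows that, in an abelian group of deck transformations, squaring multiplies every large displacement by at least $3/2$. Finite generation then follows by descent. The same inequality recovers the virtual abelianness of the fundamental group.
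\end{abstract}

\maketitle

\section{Introduction}

Milnor \cite{Mi68} conjectured that a complete open manifold $M$ with $\Ric\ge0$ has finitely generated fundamental group. This fails in dimensions $n\ge6$ by Bru\`e--Naber--Semola \cite{BNS25,BNS23}, and in dimensions $4$ and $5$ by Wu--Yan \cite{WY26}. It holds under additional hypotheses on $M$, such as Euclidean volume growth \cite{Li86,An90} or small linear diameter growth \cite{Sor00}.

One may instead place hypotheses on the Riemannian universal cover $\tilde M$. Euclidean volume growth of $\tilde M$ is known to suffice in dimensions $4$ and $5$ \cite{HH25,Hua26}. In all dimensions, Pan proved finite generation when the tangent cones at infinity of $\tilde M$ are metric cones and either their maximal Euclidean factors all have the same dimension \cite{Pan19}, or their cross-sections are all close to one fixed space \cite{Pan18}. Huang \cite{Hua23} found a common generalization of Pan's two results, which we now recall.

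Call a ball $B_r(p)$ \emph{$(\epsilon,k)$-Euclidean} if it lies within pointed Gromov--Hausdorff distance $\epsilon r$ of a ball $B_r((0,x))$ in some metric product $\R^k\times X$.\footnote{Base points do not affect Theorem \ref{Main}. For $k=0$ every ball qualifies. For $k\ge1$, an unpointed approximation sends $p$ within $(1+O(\epsilon))r$ of both points $(\pm re_1,x)$, hence within $O(\sqrt\epsilon)r$ of $(0,x)$.}

\begin{definition}[\cite{Hua23}]\label{Def}
A complete manifold $N$ is \emph{$(\delta,\eta,k)$-polar at infinity} if it has a point $p$ and a radius $R>0$ such that, whenever $r\ge R$,
\begin{enumerate}
\item the ball $B_r(p)$ is $(\delta,k)$-Euclidean but not $(\eta,k+1)$-Euclidean;
\item every point of $\partial B_r(p)$ is within distance $(1+\delta)r$ of $\partial B_{2r}(p)$.
\end{enumerate}
\end{definition}

Our purpose is to give a simpler proof of the following theorem.

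\begin{theorem}[{Huang \cite[Theorem 1.3]{Hua23}}]\label{Main}
Given $n\ge2$ and $\eta>0$, there is $\delta=\delta(n,\eta)>0$ with the following property. If $M$ is a complete open $n$-manifold with $\Ric\ge0$, and $\tilde M$ is $(\delta,\eta,k)$-polar at infinity for an integer $0\le k\le n$, then $\pi_1(M)$ is finitely generated.
\end{theorem}

The arguments in \cite{Pan19,Pan18,Hua23} use Gromov's short generators to produce a limit action with a disconnected orbit, and then rule out that action by comparing distant scales. Pan makes the comparison by critical rescaling and by stability theorems for actions of compact Lie groups. Huang lifts harmonic almost splitting maps from $M$ to $\tilde M$, applies the transformation theorem of \cite{CJN21,HH22}, and returns to $M$ by a covering lemma. He combines this with an analysis of the tangent cones of the limit quotient spaces.

The proof below needs none of these steps. Its only outside inputs are volume comparison, equivariant Gromov--Hausdorff compactness, the splitting theorem for limit spaces, and Wilking's reduction to abelian groups. All four are used in the earlier proofs as well.

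Here is the idea. Let $\Gamma$ be an abelian group of deck transformations, and write $|\gamma|=d(\gamma p,p)$. We show that
\begin{equation}\label{Doubling}
|\gamma^2|\ge\tfrac32|\gamma|
\end{equation}
for all $\gamma\in\Gamma$ with $|\gamma|$ large. At each large scale $r$, the group almost acts on $\R^k$. Let $m(r)$ count the independent directions that are almost fixed by all elements much shorter than $r$. This number cannot increase when we pass to a much larger scale, because a small rotation is detected by its powers. Suppose now that $\gamma$ violates \eqref{Doubling}. Since $\Gamma$ is abelian, elements much shorter than $\gamma$ almost fix the direction from $p$ to $\gamma p$, whereas $\gamma$ turns this direction by a definite angle. So $m$ drops as the scale passes $|\gamma|$, and it can drop at most $k$ times. Once \eqref{Doubling} is known, finite generation follows by the classical descent from the proof of the Mordell--Weil theorem \cite[\S VIII.3]{Sil09}, with $|\gamma|$ as the height.

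Several of these ideas have precedents. Huang also follows a bounded integer through the scales, namely the number of almost Euclidean factors of $M$. The absence of small subgroups in the Euclidean group is used in \cite[\S2]{Pan19}. The fact that an abelian limit group has isotropy fixing the span of the orbit is used, for example, in \cite{Hua26}. Finally, under his hypotheses Pan \cite{Pan18} obtained an inequality like \eqref{Doubling}, with constant near $2$, from his description of the limit actions. Here the inequality is proved directly and finite generation is deduced from it.

\begin{remark}
Huang also shows, using Pan's escape rate gap theorem, that $\pi_1(M)$ is virtually abelian. This too follows in a few lines from \eqref{Doubling}.
\end{remark}

Section \ref{Prelim} states the results we quote and describes the limit spaces. Theorem \ref{Main} is proved in Section \ref{Proof}, and virtual abelianness in the appendix.

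\section{Preliminary}\label{Prelim}

For an isometry $g$ of a pointed metric space $(N,p)$ we put $|g|=d(gp,p)$, so that $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. For a group $\Gamma$ of isometries we put $\Gamma(r)=\{g\in\Gamma:|g|\le r\}$.

Let $M$ be a complete $n$-manifold with $\Ric\ge0$, let $p\in\tilde M$, and let $\Gamma$ be a subgroup of $\pi_1(M)$. Balls of a small fixed radius about the points of $\Gamma p$ are disjoint. As in \cite{Mi68}, Bishop's volume comparison therefore gives a constant $C=C(M,p)$ such that
\begin{equation}\label{Growth}
\#\Gamma(r)\le C(1+r)^n\qquad\text{for all }r\ge0.
\end{equation}

We quote three standard theorems.

\begin{theorem}[Wilking \cite{Wil00}]\label{Wilking}
Let $M$ be complete with $\Ric\ge0$. If every abelian subgroup of $\pi_1(M)$ is finitely generated, then so is $\pi_1(M)$.
\end{theorem}

\begin{theorem}[{Gromov; Fukaya--Yamaguchi \cite[\S3]{FY92}}]\label{Compactness}
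Let $(N_i,p_i)$ be complete $n$-manifolds with $\Ric\ge0$, and let $\Gamma_i$ be closed groups of isometries of $N_i$. Along a subsequence,
\[
(N_i,p_i,\Gamma_i)\GH(Y,y,G),
\]
where $Y$ is a proper geodesic space and $G$ is a group of isometries of $Y$. Every $g\in G$ is a limit of elements $g_i\in\Gamma_i$, and every sequence $g_i\in\Gamma_i$ with $|g_i|$ bounded subconverges to an element of $G$.
\end{theorem}

Here $g_i\to g$ means that $g_iz_i\to gz$ whenever $z_i\to z$. Such limits respect products, so $G$ is abelian if the $\Gamma_i$ are.

\begin{theorem}[Cheeger--Colding \cite{CC96}]\label{Splitting}
Let $Y$ be a pointed Gromov--Hausdorff limit of complete $n$-manifolds with $\Ric\ge0$. Every line in $Y$ has the form $\R\times\{y'\}$ for some isometric splitting $Y=\R\times Y'$.
\end{theorem}

In particular, if $Y=\R^k\times X$ and $X$ contains a line, then $Y$ splits off $\R^{k+1}$. Indeed, $Y'$ is a level set of the Busemann function of that line, and this function does not depend on the $\R^k$-coordinate. By a diagonal argument, the theorem also applies to tangent cones of $Y$.

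The next lemma reduces the limit actions to Euclidean ones. The invariance in part (2) is also used in \cite{Hua23}, and for metric cones in \cite{Pan19}.

\begin{lemma}\label{Limit}
Let $(N_i,p_i)\GH(Y,y)$, where the $N_i$ are complete $n$-manifolds with $\Ric\ge0$ satisfying Definition \ref{Def} at $p_i$ with parameters $(\delta_i,\eta,k)$ and radii $R_i$. Suppose that $\delta_i\to0$ and $R_i\to0$. Then $(Y,y)=(\R^k\times X,(0,x))$, and the set $E=\R^k\times\{x\}$ has the following properties.
\begin{enumerate}
\item If $y$ is a midpoint of two points $z,z'\in Y$, then $z\in E$.
\item Every isometry of $Y$ preserves $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Definition \ref{Def}(1) at radius $\delta_i^{-1/2}$, the space $Y$ is a pointed limit of products $\R^k\times X_i$. The $X_i$ embed isometrically in these products, so they subconverge too. This gives $Y=\R^k\times X$.

(1) Join $z$ to $z'$ by a minimal geodesic through $y$. If $z\notin E$, its projection to $X$ is a nonconstant minimal geodesic with midpoint $x$. A tangent cone of $Y$ at $y$ then has the form $\R^k\times X'$, where $X'$ contains a line, and so it splits off $\R^{k+1}$. Hence $B_s(y)$ is $(\eta/2,k+1)$-Euclidean for some $s>0$. For large $i$ we have $s\ge R_i$ and $B_s(p_i)$ is $(\eta,k+1)$-Euclidean, a contradiction.

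(2) Passing to the limit in Definition \ref{Def}(2), we see that every $z\in Y$ is a midpoint of $y$ and some point $z'$. Given an isometry $g$, take $z=g^{-1}y$. Then $y$ is a midpoint of $gy$ and $gz'$, so $gy\in E$ by (1). Applying this to $g\tau$ for all translations $\tau$ of the factor $\R^k$ gives $gE\subset E$. Likewise $g^{-1}E\subset E$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}

We begin with a lemma on commuting Euclidean motions.

\begin{lemma}\label{Euclid}
Let an abelian group $G$ act isometrically on $\R^k$, where $k\le n$. Write $gv=A_gv+b_g$ with $A_g\in O(k)$, and put $|g|=|b_g|$. There are linear subspaces $U\subset W\subset\R^k$ such that:
\begin{enumerate}
\item for each unit vector $v\perp U$, some $g\in G(1)$ satisfies $|A_gv-v|\ge1/n$;
\item $|A_gw-w|\le4n|g|$ for all unit vectors $w\in W$ and all $g\in G$;
\item if some $\gamma\in G$ has $|\gamma|=1$ and $|\gamma^2|\le3/2$, then $U\ne W$.
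\end{enumerate}
\end{lemma}

\begin{proof}
The orthogonal maps $A_g$ commute. Hence $\R^k$ is an orthogonal sum of at most $n$ invariant subspaces $P_j$, each a copy of $\R$ or $\C$, on which $A_g$ is multiplication by a scalar $\chi_j(g)$ of modulus one. Each $\chi_j$ is a homomorphism. Define
\begin{align*}
U&=\bigoplus\{P_j:\ |\chi_j(g)-1|\le1\text{ for all }g\in G(1)\},\\
W&=\bigoplus\{P_j:\ |\chi_j(g)-1|\le4n|g|\text{ for all }g\in G\}.
\end{align*}
Property (2) is immediate. So is (1), since a unit vector $v\perp U$ has a component of length at least $1/n$ in some $P_j\not\subset U$.

To see that $U\subset W$, let $P_j\subset U$ and $g\in G$. We show that $|\chi_j(g)-1|\le3|g|$. We may assume that $|g|\le1$ and $\chi_j(g)\ne1$, so that the angle $\theta=|\arg\chi_j(g)|$ lies in $(0,\pi/3]$. Choose an integer $q$ with $\pi/3<q\theta\le2\pi/3$. Then $|\chi_j(g^q)-1|>1$, which forces $1<|g^q|\le q|g|$. Thus $|\chi_j(g)-1|\le\theta\le3/q\le3|g|$.

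For (3), let $b_g^j$ be the component of $b_g$ in $P_j$. We have $b^j_{\gamma^2}=(1+\chi_j(\gamma))b^j_\gamma$, and for $P_j\subset U$,
\[
|1+\chi_j(\gamma)|^2=4-|1-\chi_j(\gamma)|^2\ge3.
\]
Since $|\gamma^2|^2\le9/4$, the component of the unit vector $b_\gamma$ in $U$ has squared length at most $3/4$. Its component in $U^\perp$ therefore has length at least $1/2$, and $|b^j_\gamma|\ge1/(2n)$ for some $P_j\not\subset U$. For every $g\in G$, the relation $g\gamma(0)=\gamma g(0)$ gives
\[
(\chi_j(g)-1)\,b^j_\gamma=(\chi_j(\gamma)-1)\,b^j_g.
\]
The right side has length at most $2|g|$. Hence $|\chi_j(g)-1|\le4n|g|$, that is, $P_j\subset W$.
\end{proof}

Next we define the integer $m(r)$. Fix $n\ge2$ and put $L=20n^2$. Let $N$ be a complete $n$-manifold with $\Ric\ge0$ that is $(\delta,\eta,k)$-polar at infinity, with $k\le n$ and with $p,R$ as in Definition \ref{Def}. Let $\Gamma$ be a closed abelian group of isometries of $N$, and let $\B$ be the closed unit ball of $\R^k$. For each $r\ge R$, by restricting a Gromov--Hausdorff approximation to the Euclidean factor, choose a map $f_r:\B\to N$ such that
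\begin{equation}\label{Chart}
f_r(0)=p,\qquad\bigl|d(f_r(u),f_r(v))-r|u-v|\bigr|\le10\delta r\quad\text{for }u,v\in\B.
\end{equation}
The choices for different $r$ need not be related. Let $m(r)\in\{0,\dots,k\}$ be the largest dimension of a linear subspace $V\subset\R^k$ such that
\begin{equation}\label{Fixed}
d(gf_r(v),f_r(v))\le\frac r{2n}\quad\text{for all unit }v\in V\text{ and all }g\in\Gamma(2r/L).
\end{equation}

\begin{lemma}\label{Monotone}
There is $\delta=\delta(n,\eta)\in(0,1)$ such that, in the setting above,
\[
m(s)\le m(r)\qquad\text{whenever }r\ge R/\delta\text{ and }s\ge Lr.
\]
The inequality is strict if some $\gamma\in\Gamma$ has $|\gamma|=r$ and $|\gamma^2|\le\frac32r$.
\end{lemma}

\begin{proof}
Every number in $[L,\infty)$ is a product of numbers in $[L,L^2]$, so it suffices to treat $s/r\in[L,L^2]$. Suppose that there are counterexamples $(N_i,p_i,\Gamma_i)$ with $\delta_i\to0$. Rescale them so that $r_i=1$; then $R_i\le\delta_i$. Write $m_i$ for their counting functions, and $\varphi_i,\psi_i$ for their maps \eqref{Chart} at the scales $1$ and $s_i$. Along a subsequence, $k$ is constant, $s_i\to s\in[L,L^2]$, and
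\[
(N_i,p_i,\Gamma_i)\GH(Y,y,G).
\]
By Lemma \ref{Limit}, the abelian group $G$ acts on $(E,y)=(\R^k,0)$. Let $U\subset W$ be given by Lemma \ref{Euclid}.

By \eqref{Chart} and the Arzel\`a--Ascoli argument, we may assume that $\varphi_i$ and $\psi_i$ converge uniformly to maps $\varphi,\psi:\B\to Y$. These send $0$ to $y$ and multiply distances by $1$ and by $s$, respectively. Since $0$ is the midpoint of $v$ and $-v$, Lemma \ref{Limit}(1) shows that both maps take values in $E$. Thus $\varphi$ and $s^{-1}\psi$ are restrictions of orthogonal maps. Precomposing $f_r$ with an orthogonal map does not change $m(r)$, so we may assume that $\varphi(v)=v$ and $\psi(v)=sv$. We claim that for all large $i$,
\begin{equation}\label{Sandwich}
m_i(s_i)\le\dim U\le\dim W\le m_i(1).
\end{equation}

Suppose that the first inequality fails along a subsequence. A subspace realizing $m_i(s_i)$ then contains a unit vector $v_i\perp U$, and we may assume that $v_i\to v$. Take $g\in G(1)$ as in Lemma \ref{Euclid}(1), and take $g_i\in\Gamma_i$ converging to $g$. For large $i$ we have $|g_i|\le2\le2s_i/L$, so \eqref{Fixed} applies to $g_i$ and $\psi_i(v_i)$. In the limit,
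\[
\frac s{2n}\ge|g(sv)-sv|\ge s|A_gv-v|-|g|\ge\frac sn-1.
\]
This is impossible because $s\ge L>2n$.

Suppose that the last inequality fails along a subsequence. Then $W$ violates \eqref{Fixed} at scale $1$, so there are unit vectors $w_i\in W$ and elements $g_i\in\Gamma_i(2/L)$ with $d(g_i\varphi_i(w_i),\varphi_i(w_i))>1/(2n)$. Pass to subsequential limits $w\in W$ and $g\in G(2/L)$. Lemma \ref{Euclid}(2) gives
\[
\frac1{2n}\le|gw-w|\le(4n+1)|g|\le\frac{4n+1}{10n^2},
\]
which is false for $n\ge2$. This proves \eqref{Sandwich}.

For large $i$, the counterexamples must therefore violate the assertion of strictness. That is, $m_i(s_i)=m_i(1)$, and some $\gamma_i\in\Gamma_i$ has $|\gamma_i|=1$ and $|\gamma_i^2|\le3/2$. By Lemma \ref{Euclid}(3), applied to a subsequential limit of the $\gamma_i$, we have $\dim U<\dim W$. This contradicts \eqref{Sandwich}.
\end{proof}

\begin{proposition}\label{Square}
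Let $N$ and $\Gamma$ be as above, with $\delta$ given by Lemma \ref{Monotone}. There is $\rho>0$ such that $|\gamma^2|\ge\frac32|\gamma|$ for all $\gamma\in\Gamma$ with $|\gamma|>\rho$.
\end{proposition}

\begin{proof}
Otherwise we can choose $\gamma_0,\dots,\gamma_{k+1}\in\Gamma$ that violate the inequality and whose lengths $r_j=|\gamma_j|$ satisfy $r_0\ge R/\delta$ and $r_{j+1}\ge Lr_j$. Lemma \ref{Monotone} then gives $k\ge m(r_0)>m(r_1)>\dots>m(r_{k+1})\ge0$, which is absurd.
\end{proof}

It remains to carry out the descent.

\begin{proof}[Proof of Theorem \ref{Main}]
Take $\delta$ from Lemma \ref{Monotone}. By Theorem \ref{Wilking}, it is enough to show that each abelian subgroup $\Gamma\subset\pi_1(M)$ is finitely generated. Apply Proposition \ref{Square} to the action of $\Gamma$ on $N=\tilde M$ to obtain $\rho$.

We first show that the subgroup of squares $S=\{\beta^2:\beta\in\Gamma\}$ has finite index. The kernel $K$ of the homomorphism $\beta\mapsto\beta^2$ lies in $\Gamma(\rho)$, so it is finite. Let $a_1,\dots,a_q$ lie in distinct cosets of $S$. For every $r\ge\max_j|a_j|$, the map
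\[
\{1,\dots,q\}\times\Gamma(r)\to\Gamma(3r),\qquad(j,\beta)\mapsto a_j\beta^2,
\]
is at most $\#K$-to-one. Iterating, we get $\#\Gamma(3^lr)\ge(q/\#K)^l$ for all $l\ge1$. By \eqref{Growth}, $q\le3^n\#K$.

Hence there is $D>0$ such that $\Gamma(D)$ meets every coset of $S$. Let $H$ be the subgroup generated by the finite set $\Gamma(\rho+2D)$. Suppose that $H\ne\Gamma$, and choose $\gamma\in\Gamma\setminus H$ with $|\gamma|$ least. Then $|\gamma|>\rho+2D$. Write $\gamma=a\beta^2$ with $a\in\Gamma(D)$ and $\beta\in\Gamma$. Either $|\beta|\le\rho$, or
\[
|\beta|\le\tfrac23|\beta^2|\le\tfrac23(|\gamma|+D)<|\gamma|.
\]
In both cases $\beta\in H$. Thus $\gamma=a\beta^2\in H$, a contradiction.
\end{proof}

\section{Appendix: $\pi_1(M)$ is virtually abelian}

Let $M$ be as in Theorem \ref{Main}, with $\delta$ from Lemma \ref{Monotone}. The idea of deducing virtual abelianness from an inequality like \eqref{Doubling} is Pan's \cite{Pan18}.

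By Theorem \ref{Main} and \eqref{Growth}, $\pi_1(M)$ is a finitely generated group of polynomial growth. By Gromov's theorem \cite{Gro81} it is virtually nilpotent, so it has a torsion-free nilpotent subgroup $\Lambda$ of finite index. Suppose that $\Lambda$ is not abelian. Then its center contains a nontrivial commutator $z=[a,b]$ with $a,b\in\Lambda$. Since $z^{l^2}=[a^l,b^l]$ for all $l$, we have
\[
|z^{4^j}|\le2^{j+1}(|a|+|b|).
\]
On the other hand, $z$ has infinite order, so $|z^l|\to\infty$. Proposition \ref{Square}, applied to $\langle z\rangle$, gives $|z^{4^{j+1}}|\ge\frac94|z^{4^j}|$ for all large $j$. As $9/4>2$, the two estimates are incompatible. Hence $\Lambda$ is abelian.

\end{document}
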